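\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep,topsep=2pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wsat}{wsat}
\DeclareMathOperator{\cost}{cost}
\newcommand{\G}{\mathbb{G}^r}

\begin{document}

\title{\textbf{Weak saturation of arbitrary hypergraphs in a random host}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $r$-uniform hypergraphs $G$ and $F$, the weak saturation number $\wsat(G,F)$ is the least number of edges of $G$ from which the others can be recovered one at a time, each completing a copy of $F$. We compare its values on the random hypergraph $\G(n,p)$ and on the complete hypergraph $K_n^r$. For $r\geqslant3$, such a comparison was known when $F$ is a clique. We prove that $\wsat(\G(n,p),F)=(1+o(1))\wsat(K_n^r,F)$ with high probability for every $F$ and every $p=n^{-o(1)}$. We also give a numerical condition on $F$ under which the two numbers are equal, even for polynomially small $p$. Finally, we show that equality has a threshold when $F$ is a clique, as predicted by Diskin, Hoshen, Kor\'andi, Sudakov, and Zhukovskii. We determine the exponent of this threshold up to a factor that tends to $1$ as the clique grows.
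\end{abstract}

\section{Introduction}

Throughout, $r\geqslant2$ is a fixed integer and an {\sl $r$-graph} is a finite $r$-uniform hypergraph. We write $V(G)$ and $E(G)$ for the vertex set and the edge set of an $r$-graph $G$, and $K_n^r$ for the complete $r$-graph on $n$ vertices. The letter $F$ always stands for a fixed $r$-graph with at least two edges, and $f=|V(F)|$. A spanning subgraph $H$ of $G$ is {\sl weakly $(G,F)$-saturated} if the remaining edges of $G$ can be added to it one at a time so that each of them, when added, lies in a copy of $F$. The {\sl weak saturation number} $\wsat(G,F)$ is the least number of edges of such an $H$. One often requires $H$ to be $F$-free as well. This does not affect the minimum, since an edge lying in a copy of $F$ can be deleted and then put back first. We abbreviate $\wsat(K_n^r,F)$ to $\wsat(n,F)$.

The subject goes back to Bollob\'as \cite{Bol}. Its classical result, proved by Frankl \cite{Frankl}, Kalai \cite{Kalai}, and Alon \cite{Alon}, is that
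\begin{equation}\label{eq:clique}
\wsat(n,K_s^r)=\binom nr-\binom{n-s+r}{r}
\end{equation}
for $n\geqslant s>r$. No formula is known for general $F$, but the rate of growth is understood. Let $d(F)\in\{0,\ldots,r-1\}$ be the least integer $d\geqslant0$ such that some set of $d+1$ vertices lies in exactly one edge of $F$. Tuza \cite{Tuza} showed that $\wsat(n,F)$ has order $n^{d(F)}$. The following refinement is due to Alon \cite{Alon} for graphs and to Shapira and Tyomkyn \cite{ST} in general. A short proof was found by Terekhov \cite{Ter}.

\begin{theorem}[\cite{ST}]\label{thm:limit}
There is a constant $c_F>0$ such that $\wsat(n,F)=(c_F+o(1))n^{d(F)}$.
\end{theorem}

The random $r$-graph $\G(n,p)$ has $n$ labelled vertices and contains each $r$-set as an edge independently with probability $p$. An event holds {\sl with high probability} if its probability tends to $1$ as $n\to\infty$. We call an $n$-vertex $r$-graph $G$ {\sl $F$-stable} if $\wsat(G,F)=\wsat(n,F)$.

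Kor\'andi and Sudakov \cite{KS} proved that $\mathbb{G}^2(n,p)$ is $K_s^2$-stable with high probability when $p$ is constant. They asked what happens for other graphs $F$, for smaller $p$, and in random hypergraphs. The results obtained since then for graphs include the following.
\begin{itemize}[leftmargin=*]
\item Bidgoli, Mohammadian, Tayfeh-Rezaie, and Zhukovskii \cite{BMTZ} showed that $K_s^2$-stability has a threshold. For $s=3$, Cohen Antonir, Peled, Shapira, Tyomkyn, and Zhukovskii \cite{CPSTZ} located it at $n^{-1/3-o(1)}$.
\item Kalinichenko, Miralaei, Mohammadian, and Tayfeh-Rezaie \cite{KMMT} proved that, for every graph $F$ and constant $p$, with high probability $\wsat(\mathbb{G}^2(n,p),F)=(1+o(1))\wsat(n,F)$. Extending work of Kalinichenko and Zhukovskii \cite{KZ}, they also obtained $F$-stability whenever $\wsat(n,F)\geqslant(\delta-1)n-O(1)$, where $\delta\geqslant1$ is the minimum degree of $F$.
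\end{itemize}

For $r\geqslant3$, the only case that has been treated, to our knowledge, is that of cliques. Diskin, Hoshen, Kor\'andi, Sudakov, and Zhukovskii \cite{DHKSZ} proved that $\G(n,p)$ is $K_s^r$-stable with high probability for constant $p$. They noted that their proof extends to $p\geqslant n^{-\alpha}$ for some $\alpha>0$, and they predicted that $K_s^r$-stability has a threshold.

In this paper, we solve the asymptotic problem for every hypergraph $F$ and confirm this prediction. Our main result is proved in Section~\ref{S.2}.

\begin{restatable}{theorem}{asymp}\label{thm:asymp}
For every $r$-graph $F$ and every $\varepsilon>0$, there is an $\alpha>0$ such that the following holds with high probability whenever $p\geqslant n^{-\alpha}$. Every $n$-vertex $r$-graph $G'\supseteq\G(n,p)$ satisfies
$$\wsat(n,F)\leqslant\wsat(G',F)\leqslant(1+\varepsilon)\wsat(n,F).$$
In particular, if $p=n^{-o(1)}$, then $\wsat(\G(n,p),F)=(1+o(1))\wsat(n,F)$ with high probability.
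\end{restatable}

The plan of the proof comes from \cite{KMMT}. One covers the random host by large cliques, places an optimal configuration in each, and ties the cliques to a common set of vertices at negligible cost. Theorem~\ref{thm:limit} then does the counting, so nothing need be known about the optimal configurations. In a hypergraph, the cliques must cover the $d(F)$-sets of vertices, as in \cite{ST,Ter}. The new step is the gluing. A bounded common set cannot be expected to extend every clique of the cover. We replace it by a set of small polynomial size, attach each clique to its own part of this set, and show that one attachment generates all the others.

To state our exact result, let $0\leqslant j\leqslant r$ and $m\geqslant f-r$, and fix a set $A$ of $j$ vertices in $K_{j+m}^r$. Let $w_j(m)$ be the least number of edges containing $A$ which, together with all edges not containing $A$, form a weakly $(K_{j+m}^r,F)$-saturated subgraph. Thus $w_0(m)=\wsat(m,F)$ and $w_r(m)=0$. Define the polynomial
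$$P_m(n)=\sum_{j=0}^{r-1}w_j(m)\binom{n-m}{j}.$$
We shall see that $\wsat(n,F)\leqslant P_m(n)$ for all $n\geqslant m$. For a graph of minimum degree $\delta\geqslant1$ and $m\geqslant f-1$, this is the bound $\wsat(m,F)+(\delta-1)(n-m)$ of \cite{FGJ,KMMT}. Section~\ref{S.3} is devoted to the following theorem.

\begin{restatable}{theorem}{exact}\label{thm:exact}
Suppose that $\wsat(n,F)\geqslant P_m(n)-o(n)$ for some fixed $m\geqslant f-r$. Then there is an integer $k\geqslant m$ such that $\wsat(n,F)=P_k(n)$ for all $n\geqslant k$. Moreover, if $t=k+2r-1$ and $np^{\binom{t}{r-1}}\geqslant2t\log n$, then $\G(n,p)$ is $F$-stable with high probability.
\end{restatable}

This contains both the clique theorem of \cite{DHKSZ} and the stability criterion of \cite{KMMT}. Further examples are given in Remark~\ref{rem:examples}. In Section~\ref{S.4}, we turn to the threshold.

\begin{restatable}{theorem}{thresh}\label{thm:threshold}
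Let $s>r\geqslant3$. There is a function $p^*(n)$ such that the probability that $\G(n,p)$ is $K_s^r$-stable tends to $1$ if $p\gg p^*$ and to $0$ if $p\ll p^*$. Furthermore, this probability
\begin{enumerate}[label={\rm(\roman*)}]
\item tends to $0$ if $np^{\binom{s-1}{r-1}}\leqslant\log^{-s}n$;
\item tends to $1$ if $np^{\binom{s+r-1}{r-1}}\geqslant2(s+r-1)\log n$.
\end{enumerate}
\end{restatable}

For fixed $r$, both binomial coefficients equal $(1+O(1/s))s^{r-1}/(r-1)!$. So the exponent of $n$ in $p^*$ is determined up to a factor $1+O(1/s)$. We do not determine its exact value.

We end the introduction with some notation. A {\sl clique} of an $r$-graph $G$ is a set of vertices all of whose $r$-subsets are edges. In particular, every set of fewer than $r$ vertices is a clique. For $W\subseteq V(G)$, let $N_G(W)$ be the set of vertices $u\notin W$ that form an edge with every $(r-1)$-subset of $W$. A set $B\subseteq V(G)$ is a {\sl $t$-core} if it meets $N_G(W)$ whenever $|W|\leqslant t$. We say that $G$ is {\sl $t$-extendable} if $V(G)$ is a $t$-core. We write $W+u$ and $W-u$ for $W\cup\{u\}$ and $W\setminus\{u\}$. Logarithms are natural.

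\section{Asymptotic stability}\label{S.2}

This section contains the proof of Theorem~\ref{thm:asymp}. We write $d=d(F)$. We begin by observing that cores are plentiful.

\begin{lemma}\label{lem:core}
Fix $t\geqslant1$, and let $B$ be a prescribed set of vertices with $|B|p^{\binom t{r-1}}\geqslant2t\log n$. Then $B$ is a $t$-core of $\G(n,p)$ with high probability.
\end{lemma}

\begin{proof}
It is enough to consider sets $W$ of size exactly $t$. The events $u\in N_G(W)$, for $u\in B\setminus W$, are independent and have probability $p^{\binom t{r-1}}$. Hence the probability of failure is at most $n^t\exp(t-2t\log n)=o(1)$.
\end{proof}

The lower bound comes from the following standard argument, used also in \cite{KS,KMMT,DHKSZ}.

\begin{lemma}\label{lem:lower}
Let $G$ be an $(f-1)$-extendable $r$-graph on $n$ vertices, and let $G\subseteq G'\subseteq K_n^r$. Then $\wsat(n,F)\leqslant\wsat(G',F)\leqslant\wsat(G,F)$.
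\end{lemma}

\begin{proof}
Any $r$-set $e$ can be enlarged, one vertex at a time, to an $f$-set whose $r$-subsets other than $e$ are edges of $G$. So adding $e$ to $G$ completes a copy of $F$. It follows that $G$ is weakly $(G',F)$-saturated and that $G'$ is weakly $(K_n^r,F)$-saturated. This gives both inequalities.
\end{proof}

For the upper bound, we need an economical cover of the $d$-sets by cliques. We obtain it from Pippenger's covering theorem.

\begin{theorem}[\cite{PS}]\label{thm:pip}
For every $k\geqslant2$ and $\eta>0$, there is a $\gamma>0$ such that the following holds for all large $N$ and all $D>0$. If a $k$-graph on $N$ vertices has all degrees between $(1-\gamma)D$ and $(1+\gamma)D$, and any two vertices lie in at most $\gamma D$ edges, then its vertices can be covered by at most $(1+\eta)N/k$ edges.
\end{theorem}

\begin{lemma}\label{lem:cover}
Fix $m\geqslant r$ and $\eta>0$, and suppose that $np^{\binom m{r-1}}\geqslant\sqrt n$. With high probability, $\G(n,p)$ has a family of at most $(1+\eta)\binom nd/\binom md$ cliques of size $m$ such that every $d$-set of vertices lies in one of them.
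\end{lemma}

\begin{proof}
Let $G\sim\G(n,p)$ and $n_i=np^{\binom i{r-1}}$. By the Chernoff bound and the union bound, we may assume that $|N_G(W)|=(1+o(1))n_{|W|}$ uniformly over all $W$ with $|W|<m$. Adding vertices one at a time, we see that every clique of size $j\leqslant m$ lies in $(1+o(1))D_j$ cliques of size $m$, where
$$D_j=\frac{n_jn_{j+1}\cdots n_{m-1}}{(m-j)!}.$$
If $d=0$, then a single clique of size $m$ suffices.

Otherwise, consider the $\binom md$-graph whose vertices are the $d$-subsets of $V(G)$, with one edge $\{A\subseteq Q:|A|=d\}$ for each clique $Q$ of size $m$. Since $d<r$, every $d$-set is a clique, and so all degrees are $(1+o(1))D_d$. The union of two distinct $d$-sets contains a $(d+1)$-set. Hence they lie together in at most $(1+o(1))D_{d+1}=o(D_d)$ edges. Now apply Theorem~\ref{thm:pip}.
\end{proof}

The next lemma does the gluing. The last paragraph of its proof is the induction used for the complete host in \cite{Tuza,Ter}. For graphs, the device of taking all edges inside a small set appears in \cite{BMTZ}.

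\begin{lemma}\label{lem:glue}
Let $B$ be an $(r+2f)$-core of $G$. Let $H$ be a spanning subgraph of $G$ such that
\begin{enumerate}[label={\rm(\alph*)}]
\item $H$ contains every edge of $G$ with fewer than $d$ vertices outside $B$;
\item for every $d$-set $A\subseteq V(G)\setminus B$, there is an $f$-set $Z\subseteq B$ for which $A\cup Z$ is a clique of $H$.
\end{enumerate}
Then $H$ is weakly $(G,F)$-saturated.
\end{lemma}

\begin{proof}
Add edges of $G$ to $H$ as long as some edge completes a copy of $F$. This preserves (a) and (b). So we may assume that no edge can be added, and we must show that $H=G$. We use the following consequence of the definition of $d$.
\begin{itemize}
\item[$(*)$] If $C$ is a clique of $G$ with $|C|\geqslant f$, $e\subseteq C$ is an edge, and $S\subseteq e$ has size $d+1$, then $C$ contains a copy of $F$ in which $e$ is the unique edge containing $S$.
\end{itemize}

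Fix a $d$-set $A\subseteq V(G)\setminus B$. Let $Z\subseteq Y\subseteq B$ with $|Z|=f$. We claim that if $A\cup Z$ is a clique of $H$ and $A\cup Y$ is a clique of $G$, then $A\cup Y$ is a clique of $H$. If not, choose an $r$-set $e\subseteq A\cup Y$ outside $E(H)$ with $|e\setminus(A\cup Z)|$ minimum. By (a), we have $A\subseteq e$. Also, there is a vertex $x\in e\setminus(A\cup Z)$. Apply $(*)$ with $C=e\cup Z$ and $S=A+x$. Every edge of the resulting copy, other than $e$, misses either a vertex of $A$ or the vertex $x$. In the first case it lies in $H$ by (a), and in the second by the choice of $e$. So $e$ can be added. This contradiction proves the claim.

Now let $e$ be an edge of $G$ with $e\setminus B=A$, and take $Z$ as in (b). Since $B$ is an $(r+2f)$-core, we can successively choose
$$z_i\in B\cap N_G\big(e\cup Z\cup\{z_1,\ldots,z_{i-1}\}\big),\qquad i=1,\ldots,f.$$
Put $Z'=\{z_1,\ldots,z_f\}$. Both $A\cup Z\cup Z'$ and $e\cup Z'$ are cliques of $G$. The claim, applied to $Z\subseteq Z\cup Z'$, shows that $A\cup Z'$ is a clique of $H$. Applied again to $Z'\subseteq Z'\cup(e\cap B)$, it shows that $e\in E(H)$. Since $A$ was arbitrary, $H$ contains every edge of $G$ with at most $d$ vertices outside $B$.

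Finally, suppose that $H\neq G$, and choose $e\in E(G)\setminus E(H)$ with $|e\setminus B|$ minimum. Then $e\setminus B$ contains a set $S$ of size $d+1$. Enlarge $e$ to a clique $C$ of size $f$ using vertices of $B$, and apply $(*)$. Every other edge of the copy misses a vertex of $S$. It therefore has fewer vertices outside $B$ than $e$ does, and so it lies in $H$. Hence $e$ can be added, a contradiction.
\end{proof}

These lemmas yield our main theorem, which we restate.

\asymp*

\begin{proof}
Choose $\eta>0$ with $(1+\eta)^2<1+\varepsilon$. By Theorem~\ref{thm:limit}, there is an $m\geqslant r$ such that
$$\wsat(m+f,F)\leqslant(1+\eta)\,c_F\,d!\binom md.$$
Put $t=m+2f$ and $\alpha=1/\big(4r\binom t{r-1}\big)$. Let $p\geqslant n^{-\alpha}$ and $G\sim\G(n,p)$, and fix a set $B$ of $\lceil n^{1/(2r)}\rceil$ vertices. With high probability, $B$ is a $t$-core by Lemma~\ref{lem:core}, and $G$ has a family $\mathcal Q$ of cliques as in Lemma~\ref{lem:cover}. In view of Lemma~\ref{lem:lower}, it remains to bound $\wsat(G,F)$ from above.

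For each $Q\in\mathcal Q$, choose greedily an $f$-set $Z_Q\subseteq B\setminus Q$ such that $Q\cup Z_Q$ is a clique. Let $H_Q$ be a weakly saturated subgraph of this clique with $\wsat(m+f,F)$ edges. Let $H$ consist of all the $H_Q$ and of all edges of $G$ with fewer than $d$ vertices outside $B$. Starting from $H$, we can complete the cliques $Q\cup Z_Q$ one after another. The result satisfies the hypotheses of Lemma~\ref{lem:glue}, so $H$ is weakly $(G,F)$-saturated. Moreover,
$$|E(H)|\leqslant|\mathcal Q|\wsat(m+f,F)+dn^{d-1}|B|^r\leqslant(1+\eta)^2c_Fn^d+O\big(n^{d-1/2}\big).$$
By Theorem~\ref{thm:limit}, this is at most $(1+\varepsilon)\wsat(n,F)$ for large $n$.

If $p=n^{-o(1)}$, then the above applies to every fixed $\varepsilon>0$, which gives the last assertion.
\end{proof}

\begin{remark}
No polynomial density works for all $F$ at once. Indeed, let $p=n^{-\alpha}$ with $0<\alpha<1$ fixed, and choose $s$ with $\alpha\binom sr>s$. With high probability, $\G(n,p)$ contains no $K_s^r$. Then $\wsat(\G(n,p),K_s^r)$ is the total number of edges, which has order $n^{r-\alpha}\gg n^{r-1}$.
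\end{remark}

\section{Exact stability}\label{S.3}

Here we show that $P_m(n)$ bounds the weak saturation number of every sufficiently extendable host, with no error term, and we deduce Theorem~\ref{thm:exact}. The edges in Lemma~\ref{lem:glue}(a) are now too expensive. As in \cite{DHKSZ}, different sets of vertices will be attached to different cliques. We organize these choices by a recursion and count the edges with an additive weight.

Fix $m\geqslant f-r$ and an $r$-graph $G$. Set $w_j(m)=0$ for $j>r$. Define integers $a_j$, with $a_j=0$ for $j\geqslant r$, by the triangular system
\begin{equation}\label{eq:weights}
w_j(m)=\sum_{i=0}^m\binom mi a_{j+i},\qquad j\geqslant0.
\end{equation}
This is consistent because $w_j(m)=0$ for all $j\geqslant r$.

A {\sl complex} is a nonempty family of subsets of $V(G)$ that is closed under taking subsets. If a set $Y$ is disjoint from all members of a complex $L$, we put $Y*L=\{Y'\cup\tau:Y'\subseteq Y,\ \tau\in L\}$. A pair $(A,L)$ is {\sl admissible} if, for every $\tau\in L$, the sets $A$ and $\tau$ are disjoint and $A\cup\tau$ is a clique of $G$. An edge contained in one of these cliques is {\sl inner} if it contains $A$, and {\sl outer} otherwise.

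Let $\cost(A,L)$ be the least number of inner edges which, together with all outer edges, allow the remaining inner edges to be added one at a time, each completing a copy of $F$. We compare this number with the {\sl weight}
$$a(A,L)=\sum_{\tau\in L}a_{|A|+|\tau|}.$$

The basic case is that of a complex with $m$ cone vertices.

\begin{lemma}\label{lem:base}
If $(A,Y*L)$ is admissible and $|Y|=m$, then
$$\cost(A,Y*L)\leqslant\sum_{\tau\in L}w_{|A|+|\tau|}(m)=a(A,Y*L).$$
\end{lemma}

\begin{proof}
Every inner edge $e$ satisfies $e\setminus Y=A\cup\tau$ for a unique $\tau\in L$. We treat the sets $\tau$ in order of nondecreasing size. When $\tau$ is reached, each edge of the clique $A\cup\tau\cup Y$ that does not contain $A\cup\tau$ is present, since it is outer or belongs to a proper subset of $\tau$. So $w_{|A|+|\tau|}(m)$ of the edges belonging to $\tau$ suffice to add all of them. The equality follows from \eqref{eq:weights}.
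\end{proof}

\begin{corollary}\label{cor:mono}
If $n\geqslant k\geqslant m\geqslant f-r$, then $\wsat(n,F)\leqslant P_k(n)\leqslant P_m(n)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:base} in $K_{j+k}^r$, with $|A|=j$, $|Y|=m$, and $L$ the family of all subsets of the other $k-m$ vertices. This gives $w_j(k)\leqslant\sum_i\binom{k-m}{i}w_{j+i}(m)$. Multiply by $\binom{n-k}{j}$ and sum over $j$. By Vandermonde's identity, we obtain $P_k(n)\leqslant P_m(n)$. In the same way, $\wsat(n,F)=P_n(n)\leqslant P_k(n)$.
\end{proof}

Adapting a notion of Barmak \cite{Barmak}, we call a complex $L$ {\sl $t$-conic} if, for every set $W$ of at most $t$ vertices, there is a vertex $u\notin W$ such that $\tau+u\in L$ for all $\tau\in L$ with $\tau\subseteq W$. For $t=-1$, the condition is empty. The next lemma shows that this local property can replace the cone vertices.

\begin{lemma}\label{lem:conic}
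Let $(A,Y*L)$ be admissible, with $|A|\leqslant r$ and $|Y|\leqslant m$. Put $t=m-|Y|+2(r-|A|)-1$. If $L$ is $t$-conic, then $\cost(A,Y*L)\leqslant a(A,Y*L)$.
\end{lemma}

\begin{proof}
We use induction on $t\geqslant-1$. The case $|Y|=m$, which includes the case $t=-1$, is Lemma~\ref{lem:base}. So let $|Y|<m$. Then $t\geqslant0$, and taking $W=\varnothing$ gives a vertex $z$ with $\{z\}\in L$. Put
$$M=\{\tau:z\notin\tau,\ \tau+z\in L\}\qquad\text{and}\qquad L_0=\{z\}*M.$$
Applying the conic property of $L$ to $W+z$ shows that $M$ is $(t-1)$-conic. Since $Y*L_0=(Y+z)*M$, the induction hypothesis gives
\begin{equation}\label{eq:start}
\cost(A,Y*L_0)\leqslant a(A,Y*L_0).
\end{equation}

Let $\sigma_1,\ldots,\sigma_q$ be the minimal members of $L\setminus L_0$. They are nonempty, and $L_0$ consists of the members of $L$ containing none of them. For $1\leqslant i\leqslant q$, let $L_i$ consist of the members of $L$ containing none of $\sigma_{i+1},\ldots,\sigma_q$. Then $L_q=L$ and $\sigma_i\in L_i$. Put
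$$M_i=\{\rho:\rho\cap\sigma_i=\varnothing,\ \rho\cup\sigma_i\in L_i\}.$$
The pair $(A\cup\sigma_i,Y*M_i)$ is admissible. The members of $Y*L_i$ outside $Y*L_{i-1}$ are exactly the sets $\sigma_i\cup\rho$ with $\rho\in Y*M_i$. Therefore,
\begin{equation}\label{eq:add}
a(A,Y*L_i)=a(A,Y*L_{i-1})+a(A\cup\sigma_i,Y*M_i).
\end{equation}
For the same reason, the inner edges of $(A,Y*L_i)$ are those of $(A,Y*L_{i-1})$ together with those of $(A\cup\sigma_i,Y*M_i)$.

Consider an outer edge of $(A\cup\sigma_i,Y*M_i)$. If it does not contain $A$, then it is outer for $(A,Y*L_i)$. Otherwise it does not contain $\sigma_i$, and so it is inner for $(A,Y*L_{i-1})$. Also, every outer edge of $(A,Y*L_{i-1})$ is outer for $(A,Y*L_i)$. We can thus run the two processes in succession, which gives
\begin{equation}\label{eq:subadd}
\cost(A,Y*L_i)\leqslant\cost(A,Y*L_{i-1})+\cost(A\cup\sigma_i,Y*M_i).
\end{equation}

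By \eqref{eq:start}--\eqref{eq:subadd}, it remains to prove that $\cost(A\cup\sigma_i,Y*M_i)\leqslant a(A\cup\sigma_i,Y*M_i)$ for each $i$. If $|A\cup\sigma_i|>r$, then both sides are zero. Otherwise, the inequality follows from the induction hypothesis once we show that $M_i$ is $(t-2|\sigma_i|)$-conic.

Let $|W|\leqslant t-2|\sigma_i|$. The set $W'=W\cup\sigma_i\cup\{z\}$ has at most $t$ vertices. Let $u\notin W'$ be the vertex given for $W'$ by the conic property of $L$. Take $\rho\in M_i$ with $\rho\subseteq W$, and put $\tau=\rho\cup\sigma_i$. Then $\tau\in L_i$ and $\tau+u\in L$. Suppose that $\tau+u$ contains $\sigma_h$ for some $h>i$. Then $u\in\sigma_h$, and $\sigma_h-u\in L_0$ by minimality. So $(\sigma_h-u)+z$ is a member of $L$ contained in $W'$. The choice of $u$ gives $\sigma_h+z\in L$, and hence $\sigma_h\in L_0$, a contradiction. Thus $\tau+u\in L_i$, that is, $\rho+u\in M_i$.
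\end{proof}

We obtain a deterministic upper bound that holds for every $F$.

\begin{theorem}\label{thm:upper}
Let $m\geqslant f-r$. Every $(m+2r-1)$-extendable $r$-graph $G$ on $n$ vertices satisfies $\wsat(G,F)\leqslant P_m(n)$.
\end{theorem}

\begin{proof}
The complex $L$ of all cliques of $G$ is $(m+2r-1)$-conic. Lemma~\ref{lem:conic} with $A=Y=\varnothing$ gives $\wsat(G,F)\leqslant a(\varnothing,L)$. Every set of fewer than $r$ vertices belongs to $L$, and $a_j=0$ for $j\geqslant r$. Fixing any $m$-set $Z\subseteq V(G)$ and using \eqref{eq:weights}, we get
\[
a(\varnothing,L)=\sum_{\sigma\subseteq V(G)}a_{|\sigma|}=\sum_{\tau\subseteq V(G)\setminus Z}w_{|\tau|}(m)=P_m(n).\qedhere
\]
\end{proof}

To derive Theorem~\ref{thm:exact}, we borrow from \cite{KMMT} the use of a monotone bounded sequence of integers.

\exact*

\begin{proof}
Let $k\geqslant m$. By Corollary~\ref{cor:mono} and the hypothesis, the polynomial $P_m(n)-P_k(n)$ is nonnegative and $o(n)$ as $n\to\infty$. So it is a constant, namely the integer $D_k=P_m(k)-\wsat(k,F)$. By the same corollary, $D_k$ is nondecreasing in $k$.

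We claim that $D_k\leqslant w_0(m)$ for every $k>m$. In $K_n^r$ with $n\geqslant k$, take an $m$-set $Y$ and, outside it, $q=\lfloor(n-m)/(k-m)\rfloor$ disjoint sets $X_1,\ldots,X_q$ of size $k-m$. Complete each $Y\cup X_i$ starting from $\wsat(k,F)$ edges. Then proceed as in Lemma~\ref{lem:base} with $A=\varnothing$, skipping the sets $\tau$ that lie in some $X_i$. This gives
\begin{align*}
\wsat(n,F)&\leqslant q\wsat(k,F)+P_m(n)-w_0(m)-q\big(P_m(k)-w_0(m)\big)\\
&\leqslant P_m(n)-q\big(D_k-w_0(m)\big).
\end{align*}
Since $q$ is linear in $n$, the claim follows from the hypothesis.

Hence there is a $k\geqslant m$ such that $D_n=D_k$ for all $n\geqslant k$. For these $n$, we have $\wsat(n,F)=P_m(n)-D_k=P_k(n)$. In the stated range of $p$, Lemma~\ref{lem:core} shows that $\G(n,p)$ is $t$-extendable with high probability. As $t\geqslant f-1$, Lemma~\ref{lem:lower} and Theorem~\ref{thm:upper} give
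\[
\wsat(n,F)\leqslant\wsat\big(\G(n,p),F\big)\leqslant P_k(n)=\wsat(n,F).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:examples}
The hypothesis of Theorem~\ref{thm:exact} holds, with any large $m$, in each of the following cases.
\begin{itemize}[leftmargin=*]
\item $F$ has a vertex of degree $1$. Placing this vertex in $A$ shows that $w_j(m)=0$ for $j\geqslant1$, so $P_m$ is constant.
\item $F$ is a disjoint union of complete $r$-graphs, the smallest being $K_s^r$ with $s>r$. Every edge of $F$ lies in a $K_s^r$, so $\wsat(n,F)\geqslant\wsat(n,K_s^r)$. To bound $w_j(m)$ for $j\geqslant1$, take the edges that contain $A$ and meet a fixed $(s-r)$-set outside $A$. By \eqref{eq:clique}, this gives $P_m(n)\leqslant\wsat(n,K_s^r)+O(1)$.
\item $r=3$ and $F$ triangulates a closed surface with a vertex of odd degree. Modulo $2$, the boundary of each added triple is a sum of boundaries of earlier ones. So the boundaries of the initial triples span the cycle space of $K_n^2$, and $\wsat(n,F)\geqslant\binom{n-1}2$. On the other hand, $w_2(m)\leqslant1$. Also $w_1(m)\leqslant m-1$, because some vertex link is an odd cycle $C$, and $\wsat(m,C)=m-1$ for large $m$ \cite{BS}. Hence $P_m(n)\leqslant\binom{n-1}2+O(1)$.
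\end{itemize}
\end{remark}

\section{The threshold for cliques}\label{S.4}

We now prove Theorem~\ref{thm:threshold}. Fix $s>r\geqslant3$, and let `stable' mean $K_s^r$-stable. Stability is not a monotone property. As was done for graphs in \cite{BMTZ}, we rule it out for small $p$ and compare it with a monotone property for larger $p$.

Put $b=\binom{s-1}{r-1}$ and $h=\wsat(n,K_s^r)$. By \eqref{eq:clique}, we have $h=\Theta(n^{r-1})$ and $h\leqslant(s-r)\binom n{r-1}$. Call $p$ {\sl small} if $np^b\leqslant\log^{-s}n$, or if $s=r+1$ and $np^r\leqslant\frac14\log n$. Note that $b=r$ when $s=r+1$.

\begin{lemma}\label{lem:small}
If $p$ is small, then with high probability $G\sim\G(n,p)$ is not stable.
\end{lemma}

\begin{proof}
By passing to subsequences, it suffices to treat three ranges.

First, let $np\leqslant\log^2n$. Since $\binom sr\geqslant s$, the expected number of copies of $K_s^r$ is at most $(np)^s$. So with high probability there are at most $\log^{2s+1}n$ of them. Each added edge completes a different copy. Hence stability forces $h\leqslant|E(G)|\leqslant h+\log^{2s+1}n$. For each integer $k$ in this interval, $\mathbb P[|E(G)|=k]$ is largest when $p=k/\binom nr$, and it is then $O(k^{-1/2})$ by Stirling's formula. The sum of these probabilities is $o(1)$.

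Next, let $np\geqslant\log^2n$ and $np^b\leqslant\log^{-s}n$. By the Chernoff bound, with high probability every $(r-1)$-set lies in at least $\frac12\log^2n$ edges. Suppose that this holds and that $H$ is weakly $(G,K_s^r)$-saturated with $h$ edges. By averaging, some $(r-1)$-set $A$ lies in at most $r(s-r)$ edges of $H$. Let $W$ be the union of $A$ and these edges, so that $|W|\leqslant rs$.

Put $\ell=\lceil\log n\rceil$, and let $A+v_1,\ldots,A+v_\ell$ be the first $\ell$ added edges that contain $A$. Let $T_i+v_i$, where $|T_i|=s-1$, be a clique completed by $A+v_i$. For each $u\in T_i\setminus A$, the edge $A+u$ was already present. Therefore,
$$T_i\subseteq W\cup\{v_1,\ldots,v_{i-1}\}\qquad\text{and}\qquad v_i\in N_G(T_i).$$
These conditions require $b\ell$ distinct edges. So the expected number of systems $(W,v_1,T_1,\ldots,v_\ell,T_\ell)$ of this kind is at most
$$n^{rs}\Big(n(rs+\ell)^{s-1}p^b\Big)^{\ell}\leqslant n^{rs}\big(O(1/\log n)\big)^{\ell}=o(1).$$

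Finally, let $s=r+1$ and $\log^{-s}n\leqslant np^r\leqslant\frac14\log n$. Let $X$ count the edges $e$ with $N_G(e)=\varnothing$. These lie in no $K_s^r$, so $\wsat(G,K_s^r)\geqslant X$. We have
$$\mathbb EX=\binom nrp(1-p^r)^{n-r}\geqslant n^{r-1/r-1/4-o(1)}\gg n^{r-1}.$$
Adding or deleting one $r$-set $e$ changes $X$ by at most $1+r|N_G(e)|$, and $|N_G(e)|$ is binomial with mean at most $\log n$. The Efron--Stein inequality gives
$$\operatorname{Var}X\leqslant p\sum_e\mathbb E\big[(1+r|N_G(e)|)^2\big]=O(n^rp\log^2n)=o\big((\mathbb EX)^2\big).$$
By Chebyshev's inequality, $X>h$ with high probability.
\end{proof}

For all other $p$, a further round of random edges lets us pass to any larger host.

\begin{lemma}\label{lem:sprinkle}
Suppose that $p$ is not small, and put $q=\min\{1,16p\}$. Let $G\sim\G(n,p)$ and $G_1\sim\G(n,q)$ be independent. With high probability, $G$ is weakly $(G',K_s^r)$-saturated for every $G'$ with $G\cup G_1\subseteq G'\subseteq K_n^r$.
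\end{lemma}

\begin{proof}
Call an $r$-set {\sl ready} if it lies in an $s$-set whose other $r$-subsets are all edges of $G$. Fix an $r$-set $e$, and split the remaining vertices into sets $U$ and $U'$, each of size at least $n/3$. Every failure probability below is $o(n^{-r})$, so we may take a union bound over $e$.

Suppose first that $s\geqslant r+2$. It is enough to show that $e$ is ready. Put $b'=\binom{s-2}{r-1}$ and $\ell=\lceil\log^{s+2}n\rceil$. Since $r\leqslant b'<b$, we have $np^r\geqslant np^{b'}\geqslant n^{1/b-o(1)}$. Expose the $r$-sets inside $e\cup U'$, and those consisting of one vertex of $U$ and $r-1$ vertices of $e$. By the Chernoff bound, we may assume that $|N_G(e)\cap U|\geqslant np^r/4$, and that $|N_G(W)\cap U'|\geqslant s\ell$ for every $W\subseteq e\cup U'$ with $|W|\leqslant s-2$.

We can then greedily choose disjoint sets $T_1,\ldots,T_\ell\subseteq U'$ of size $s-r-1$ such that all $r$-subsets of $e\cup T_i$ other than $e$ are edges. For $u\in N_G(e)\cap U$, the event $u\in N_G(e\cup T_i)$ requires $b-r$ unexposed edges, each of which contains $u$ and meets $T_i$. These events are independent over all pairs $(u,i)$. So the probability that none occurs is at most $\exp(-\ell np^b/4)\leqslant\exp(-\frac14\log^2n)$. If one occurs, then $e$ is ready.

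Now suppose that $s=r+1$, so that $np^r>\frac14\log n$. Expose the $r$-sets inside $e\cup U'$. We may assume that $|N_G(A)\cap U'|\geqslant np/4$ for every $(r-1)$-set $A\subseteq e$. Call $u\in U$ {\sl good} if $A+u$ is ready for all these $A$. The set $A+u$ is ready if some $v\in N_G(A)\cap U'$ forms an edge with $u$ and each $(r-2)$-subset of $A$. This condition fails with probability at most $\exp(-np^r/4)=o(1)$, and for distinct $u$ it depends on disjoint families of $r$-sets. So we may assume that at least $n/4$ vertices are good.

The probability that no good vertex lies in $N_{G_1}(e)$ is at most $(1-q^r)^{n/4}\leqslant n^{-16^{r-1}}$. Consequently, with high probability, once the ready edges of $G_1$ have been added to $G$, every missing $r$-set completes a copy of $K_s^r$.
\end{proof}

It remains to combine the two lemmas with the results of Section~\ref{S.3}.

\thresh*

\begin{proof}
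Part (i) is contained in Lemma~\ref{lem:small}. For (ii), take $F=K_s^r$ and $m=s-r$. Trivially $w_j(m)\leqslant\binom m{r-j}$, and so
$$P_m(n)\leqslant\sum_{j=0}^{r-1}\binom m{r-j}\binom{n-m}j=\binom nr-\binom{n-m}r=h.$$
Since $m+2r-1=s+r-1$, part (ii) follows from Lemmas~\ref{lem:core} and~\ref{lem:lower} and Theorem~\ref{thm:upper}.

Let $\mathcal M$ be the property of an $n$-vertex $r$-graph $G$ that every $G'$ with $G\subseteq G'\subseteq K_n^r$ is stable. This property is increasing. For $n\geqslant s$, it holds for $K_n^r$ and fails for the empty $r$-graph. By the theorem of Bollob\'as and Thomason \cite{BT}, every nontrivial increasing property has a threshold. Let $p^*$ be a threshold for $\mathcal M$. If $p\gg p^*$, then with high probability $\G(n,p)$ has $\mathcal M$, and so it is stable.

Let $p\ll p^*$. Suppose that, along some subsequence, $G\sim\G(n,p)$ is stable with probability at least $\varepsilon>0$. By Lemma~\ref{lem:small}, $p$ is not small for all large $n$ in this subsequence. Hence, with probability at least $\varepsilon-o(1)$, $G$ is stable and the conclusion of Lemma~\ref{lem:sprinkle} holds.

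In that event, let $G\cup G_1\subseteq G'\subseteq K_n^r$. Then $\wsat(G',K_s^r)\leqslant\wsat(G,K_s^r)=h$. Also $G$, and therefore $G'$, is weakly $(K_n^r,K_s^r)$-saturated, so $\wsat(G',K_s^r)\geqslant h$. Thus $G\cup G_1$ has $\mathcal M$ with probability at least $\varepsilon-o(1)$. But $G\cup G_1$ is a random $r$-graph with edge probability at most $17p\ll p^*$, a contradiction.
\end{proof}

\end{document}
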